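\documentclass[12pt, a4paper]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Cc}{{\mathbb C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ar}{\mathcal{A}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Nash valuations of $cA/r$ singularities]{A short proof of the classification of Nash valuations of $cA/r$ singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
H.-K. Chen proved that the Nash valuations of a terminal threefold singularity of type $cA/r$ are the divisors over the singular point with discrepancy at most one. We give a short proof, which uses neither an explicit resolution nor the curve selection lemma. We also determine the essential valuations of every $cA/r$ singularity, without assuming that it is Gorenstein or $\Q$-factorial.
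\end{abstract}
\maketitle

\section{Introduction}
The formal arcs through the singular locus of a complex variety fall into finitely many irreducible families. Nash \cite{nash} showed that each family defines a divisorial valuation, now called a Nash valuation, and that this valuation is essential: it can be seen on every resolution. He asked whether all essential valuations arise in this way. They do for surfaces \cite{fp} and for toric varieties \cite{ik}, but not in general \cite{ik,dF,jk}. In dimension three one therefore has two sets of valuations to compute.

Johnson and Koll\'ar \cite{jk} found the Nash valuations of $cA$ singularities and the essential valuations of three-dimensional $cA_1$ singularities. Chen \cite{chen} went on to the terminal singularities of type $cA/r$,
\[ O\in X=(xy-f(z,u)=0)\subset\Cc^4_{(x,y,z,u)}/\tfrac1r(a,-a,1,0),\qquad r\geq1,\quad f\in\Cc\{z^r,u\}. \]
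His result is part of the evidence for Lin's conjecture \cite{lin} that divisors of discrepancy at most one over a terminal threefold singularity are Nash valuations. Our aim is to give a simpler proof of it.

For $0\neq g\in\Cc\{z^r,u\}$, let $m_k(g)$ be the least weight of a monomial of $g$ when $(z,u)$ has weights $(\frac kr,1)$. Put $m_k=m_k(f)$. We call $(k,\alpha)$ \emph{admissible} if
\[ k\in\Z_{>0},\qquad \alpha\in\tfrac{ka}{r}+\Z,\qquad 0<\alpha<m_k. \]
Such a pair defines a valuation $v_{k,\alpha}$, monomial in $x,z,u$, with
\[ v_{k,\alpha}(x,y,z,u)=(\alpha,\ m_k-\alpha,\ \tfrac kr,\ 1). \]

\begin{thm}[{\cite[Theorem 1.1]{chen}}]\label{nthm}
Let $O\in X$ be a $cA/r$ singularity with $r\geq1$. The following sets coincide:
\begin{enumerate}
\item the Nash valuations of $X$;
\item the valuations of the divisors $E$ with center $O$ and discrepancy $a(X,E)\leq1$;
\item the valuations $v_{k,\alpha}$ with $(k,\alpha)$ admissible and $k\leq r$.
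\end{enumerate}
\end{thm}

Chen's valuation $\sigma^k_i$ is $v_{k,\alpha}$ with $i=\lfloor\alpha\rfloor$. Thus $0\leq i\leq m_k-1$ for $k<r$, and $1\leq i\leq m_r-1$ for $k=r$.

The essential valuations have a similar description. For $k>r$ put $d_k(g)=m_k(g)-m_{k-r}(g)$. We say that an admissible pair $(k,\alpha)$ with $k>r$ \emph{splits} if there is a factorization $f=gh$ in $\Cc\{z^r,u\}$, with units allowed as factors, such that
\[ \alpha>d_k(g)\quad\text{and}\quad m_k-\alpha>d_k(h). \]

\begin{thm}\label{ethm}
The non-Nash essential valuations of $X$ are the $v_{k,\alpha}$ such that $r<k\leq 2r$ and $(k,\alpha)$ is admissible and does not split. When $r=1$, all linear choices of the coordinates $(z,u)$ are allowed in this description.
\end{thm}

This includes the case where $X$ is neither Gorenstein nor $\Q$-factorial, which is left open in \cite{chen}. It also recovers the other main results of that paper.

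\begin{cor}[{\cite[1.2--1.5]{chen}}]\label{cor}
Every essential divisor over $X$ has discrepancy at most two. Moreover:
\begin{enumerate}
\item If $X$ is $\Q$-factorial and $r>1$, the non-Nash essential valuations are the $v_{k,\alpha}$ with $r<k\leq2r$ and $m_{k-r}\leq\alpha\leq m_k-m_{k-r}$. There are none exactly when $m_k\leq 2m_{k-r}$ for $r<k<2r$ and $m_{2r}<2m_r$.
\item If $X$ is $\Q$-factorial and $r=1$, a non-Nash essential valuation exists exactly when $m_2=2m_1$ in suitable coordinates $(z,u)$. It is then unique, with weights $(m_1,m_1,2,1)$.
\item If $X$ is not $\Q$-factorial and $r=1$, every essential valuation is a Nash valuation.
\end{enumerate}
\end{cor}

The only earlier proof of Theorem \ref{nthm} that we know is Chen's. It builds a Gorenstein model by a tower of weighted blow-ups and counts the divisors on it inductively. It then compares these divisors by means of Reguera's curve selection lemma \cite{reg}. The divisors that are not on the model are excluded through a study of essential divisors.

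We use none of these steps. The divisors of small discrepancy are read off from one logarithmic form, as one does in toric geometry. The deformation of Johnson and Koll\'ar \cite[Section 1]{jk}, which Chen also uses, shows directly that the corresponding families of arcs are dense among the arcs through $O$. The new ingredient is Lemma \ref{sep}, which separates the families. It replaces Chen's congruence for deformations of arcs \cite[Lemma 4.1]{chen} by an identity for the universal arc, obtained from the Leibniz rule. After that, semicontinuity of the order of a power series is enough.

Section \ref{sPre} fixes notation. Discrepancies are computed in Section \ref{sDis} and arcs are treated in Section \ref{sNash}. Section \ref{sEss} concerns essential valuations and is not needed for Theorem \ref{nthm}. The proofs are assembled in Section \ref{sThm}, which ends with two examples.

\section{Preliminaries}\label{sPre}
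\subsection{Arc spaces}
Let $O\in X$ be an isolated normal singularity. The arcs through $O$ form an affine scheme $\Ar=\Spec A$, which carries a universal arc $\Oo_{X,O}\to A[[t]]$. For $H\in A[[t]]$ and $\gamma\in\Ar$, let $\ord_\gamma H$ be the order in $t$ of $H$ evaluated at $\gamma$. The condition $\ord_\gamma H\geq n$ is closed in $\gamma$.

A homomorphism $\Oo_{X,O}\to K[[s,t]]$ which sends the maximal ideal into $(t)$ is called a \emph{deformation} of the arc $\gamma$ obtained by setting $s=0$. It defines a morphism $\Spec K[[s]]\to\Ar$. Hence $\gamma$ lies in the closure of the generic member, which is an arc over $K((s))$.

A \emph{resolution} is a proper bimeromorphic map $\pi\colon Y\to X$ with $Y$ smooth. A divisor $E$ over $O$, or its valuation $v_E$, is \emph{essential} if its center on every resolution is an irreducible component of $\pi^{-1}(O)$. Our proofs also apply if resolutions are required to be isomorphisms over $X\setminus O$.

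We use two classical facts. The first is Nash's theorem \cite{nash}, see also \cite[Section 3]{dF2}: $\Ar$ has finitely many irreducible components, and the order along the generic arc of a component is an essential divisorial valuation. These are the \emph{Nash valuations}. In particular no nonzero function vanishes identically on such an arc. The second fact is the Newton--Puiseux theorem.

\begin{lem}[{cf. \cite[Lemma 7]{jk}}]\label{newton}
Let $K$ be algebraically closed of characteristic zero, and let $G\in K[[s,t]]$ with $d=\ord_tG(0,t)<\infty$. After replacing $s$ by a power of $s$, the series $G$ is a unit times $\prod_{j=1}^d(t-\rho_j(s))$, with $\rho_j\in sK[[s]]$.
\end{lem}

\subsection{Monomial valuations on $cA/r$ singularities}\label{sMon}
From now on $X$ is the germ of the introduction, with $0\leq a<r$ and $\gcd(a,r)=1$. Outside the origin the hypersurface $xy=f$ is smooth and $\mu_r$ acts freely on it. So $f$ is reduced, and $z\nmid f$ if $r>1$. If $r=1$ then $m_1\geq2$, since $O$ is singular. Put
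\[ w=z^r,\qquad \xi=x/z^a,\qquad S=\Spec\Cc\{w,u\}. \]
We represent the germ by the spectrum of $(\Cc\{z,u\}[x,y]/(xy-f))^{\mu_r}$. This does not affect arcs through $O$ or divisors over $O$, which depend only on the completed local ring. The functions $w,u,\xi$ identify the open set $(xz\neq0)$ of $X$ with $(S\setminus(w=0))\times\mathbb G_m$. For a valuation $v$ we write $v(x)=\frac1rv(x^r)$, and likewise for $y$, for $z$, and for orders along arcs.

We define $v_{k,\alpha}$ by giving $w,u,\xi$ the integer weights $k,1,\alpha-\frac{ka}r$ and taking the least weight of a term. It is the order along $(u=0)$ in the coordinates $p,q,u$, where
\begin{equation}\label{pq}
p=\xi/u^{\alpha-ka/r},\qquad q=w/u^k.
\end{equation}
So it is divisorial, with residue field $\Cc(p,q)$. Its center is $O$ exactly when $(k,\alpha)$ is admissible.

Conversely, let $E$ be a divisor over $O$ with $v_E(x,z,u)=(\alpha,\frac kr,1)$. Then $v_E=v_{k,\alpha}$ if and only if $p|_E$ and $q|_E$ are algebraically independent, because this says that terms of least weight never cancel.

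\section{Exceptional divisors of small discrepancy}\label{sDis}
\begin{pro}\label{disc}
For $(k,\alpha)$ admissible, $v_{k,\alpha}$ has discrepancy $\frac kr$. Every other divisor over $O$ has discrepancy greater than one.
\end{pro}
\begin{proof}
The canonical sheaf of the hypersurface $xy=f$ is generated by
\[ \frac{dx}x\wedge dz\wedge du=\frac{zu}{r}\,\Omega,\qquad\text{where }\ \Omega=\frac{d\xi}\xi\wedge\frac{dw}w\wedge\frac{du}u, \]
and the $r$-th power of this form generates $rK_X$. So a divisor $E$ over $O$ has
\[ a(X,E)=v_E(z)+\bigl(v_E(u)-1\bigr)+\bigl(\ord_E\Omega+1\bigr). \]
The first term is positive. The other two are non-negative integers, since a logarithmic form has at most simple poles. Suppose $v_E(u)=1$, and define $p,q$ by \eqref{pq} with $k=v_E(w)$ and $\alpha=v_E(x)$. Then $\Omega=\frac{dp}p\wedge\frac{dq}q\wedge\frac{du}u$. This form has a pole along $E$ exactly when $(dp\wedge dq)|_E\neq0$, that is, when $p|_E$ and $q|_E$ are algebraically independent. Hence both integer terms vanish if and only if $v_E$ is one of the $v_{k,\alpha}$.
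\end{proof}

\section{Nash valuations of $cA/r$ singularities}\label{sNash}
As is usual for quotients \cite{dl}, we write arcs with fractional powers of $t$. Let $\gamma\in\Ar$ be an arc over an algebraically closed field $K$, not contained in $(xyzu=0)$. Choose an $r$-th root $z(t)$ of $w(t)$, and put $x=\xi z^a$ and $y=f/x$. With $n=\ord_\gamma w$, we get
\begin{equation}\label{lift}
x\in t^{\alpha_0}K[[t]]^\times,\quad y\in t^{\beta_0}K[[t]]^\times,\quad z\in t^{n/r}K[[t]]^\times,\qquad \alpha_0\equiv\tfrac{na}r\equiv-\beta_0\pmod\Z,
\end{equation}
where $\alpha_0,\beta_0,n>0$. Conversely, a solution of $xy=f$ of this shape with $u\in tK[[t]]$ is an arc through $O$, because invariant monomials involve only integer powers of $t$.

For $(k,\alpha)$ admissible, let $C_{k,\alpha}\subset\Ar$ be the set of arcs along which $(x,y,z,u)$ has orders $(\alpha,m_k-\alpha,\frac kr,1)$. These arcs are parametrized by the three series $x/t^\alpha$, $z/t^{k/r}$ and $u/t$. The only conditions are that the three constant terms are nonzero and that the part of $f$ of weight $m_k$ does not vanish at them. So $C_{k,\alpha}$ is irreducible. On its generic arc the three constant terms are algebraically independent, so the valuation of that arc is $v_{k,\alpha}$.

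\begin{lem}\label{cover}
Every arc $\gamma\in\Ar$ not contained in $(xyzu=0)$ lies in the closure of some $C_{k,\alpha}$ with $k\leq r$.
\end{lem}
\begin{proof}
Write $\gamma$ as in \eqref{lift}, and choose $k\in\{1,\dots,r\}$ with $k\equiv n\pmod r$.

We first dispose of the case $k=r$, $m_r=1$ by a standard toric deformation. Here $r>1$ and $u$ is a monomial of $f$, so $X=\Cc^3_{(x,y,z)}/\frac1r(a,-a,1)$. The series $x,y,z$ are divisible by $t$. Replace one factor $t$ in them by
\[ t^{a/r}(t+s)^{1-a/r},\qquad t^{1-a/r}(t+s)^{a/r},\qquad t^{1/r}(t+s)^{1-1/r} \]
respectively. Nonconstant invariant monomials then lie in $tK[[s,t]]$. So this is a deformation of $\gamma$, and its generic member has $k=1$. We may therefore assume that $k<r$ or $m_k\geq2$.

The least positive numbers congruent to $\alpha_0$ and $\beta_0$ modulo $\Z$ have sum $1$ if $k<r$, and sum $2$ if $k=r$. This sum is at most $m_k$, while $\alpha_0+\beta_0=\ord_\gamma f\geq m_k$. Lowering $\alpha_0$ or $\beta_0$ by one at a time, we find an admissible pair $(k,\alpha)$ with $\alpha\leq\alpha_0$ and $m_k-\alpha\leq\beta_0$.

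Put $z_s=z+cst^{k/r}$ and $u_s=u+c'st$, with $c,c'\in K$ general. Then
\[ f(z_s,u_s)=t^{m_k}G(s,t),\qquad G\in K[[s,t]],\quad G(s,0)\neq0, \]
and $\ord_tG(0,t)=\alpha_0+\beta_0-m_k\geq\alpha_0-\alpha$. Factor $G$ by Lemma \ref{newton}. No $\rho_j$ is zero, because $G(s,0)\neq0$. Set
\[ x_s=\frac{x}{t^{\alpha_0}}\;t^{\alpha}\prod_{j=1}^{\alpha_0-\alpha}(t-\rho_j(s)),\qquad y_s=\frac{f(z_s,u_s)}{x_s}\in t^{m_k-\alpha}K[[s,t]]. \]
Then $(x_s,y_s,z_s,u_s)$ is a deformation of $\gamma$ whose generic member lies in $C_{k,\alpha}$.
\end{proof}

\begin{lem}\label{sep}
Let $\gamma\in\Ar$ satisfy $\ord_\gamma u=1$ and $\ord_\gamma w=k$, where $2\leq k\leq r$. Then $\gamma$ is not in the closure of $\{\delta\in\Ar\mid\ord_\delta w<k\}$.
\end{lem}
\begin{proof}
Through the universal arc, regard functions on $X$ as elements of $B=A[[t]]$. Both $w$ and $u$ are divisible by $t$. Put
\[ P=\Bigl(\frac{d}{dt}\Bigr)^{k-1}\Bigl(\frac wt\Bigr)\in B. \]
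We claim that
\begin{equation}\label{key}
u^NP^r=wH\qquad\text{for some }N\geq0\text{ and }H\in B.
\end{equation}
Choose $b>0$ with $ab\equiv-1\pmod r$. Then $g=x^{rb}$ and $h=x^bz$ are functions on $X$, and $gw=h^r$. In $B[1/ug]$ we have $w/t=h^r/(tg)$. Since $k-1<r$, the Leibniz rule shows that $h$ divides $P$ in this ring, so $w$ divides $P^r$. In other words $P^r=0$ in $(B/wB)[1/ug]$. Now $z\nmid f$, so modulo $w$ the function $xy=f$ is a unit times a power of $u$. As $g$ divides $(xy)^{rb}$, it is already invertible in $(B/wB)[1/u]$. Hence $P^r=0$ in $(B/wB)[1/u]$, which is \eqref{key}.

We have $\ord_\gamma P=0$, so $\ord_\gamma H=N-k$. If $\ord_\delta w<k$, then \eqref{key} gives $\ord_\delta H\geq N-\ord_\delta w>N-k$. The condition $\ord H>N-k$ is closed, and the lemma follows.
\end{proof}

\begin{pro}\label{nash}
The irreducible components of $\Ar$ are the closures of the $C_{k,\alpha}$ with $(k,\alpha)$ admissible and $k\leq r$.
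\end{pro}
\begin{proof}
Lemma \ref{cover} applies to the generic arc of each component, so these irreducible closed sets cover $\Ar$. Suppose $C_{k,\alpha}\subset\overline{C_{k',\alpha'}}$, with $k,k'\leq r$. Semicontinuity of the orders of $z$, $x$ and $y$ gives
\[ k\geq k',\qquad \alpha\geq\alpha',\qquad m_k-\alpha\geq m_{k'}-\alpha'. \]
Lemma \ref{sep} excludes $k>k'$. So $k=k'$, and then $\alpha=\alpha'$.
\end{proof}

\section{Essential valuations of $cA/r$ singularities}\label{sEss}
\subsection{Reduction to monomial valuations}
A single smooth chart is enough to show that a valuation is not essential.

\begin{lem}\label{chart}
Let $U\to X$ be a birational morphism of finite type, with $U$ regular and affine, which maps all its exceptional divisors to $O$. If the center of $v$ on $U$ is strictly contained in an exceptional prime divisor, then $v$ is not essential.
\end{lem}
\begin{proof}
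Over the regular scheme $X\setminus O$ the exceptional locus has pure codimension one, so it is empty. Thus $U\to X$ is an open immersion over $X\setminus O$. Glue $U$ to $X\setminus O$ along this open set. The result is separated over $X$. Compactify it over $X$ by Nagata's theorem, and resolve without changing the regular locus. We get a resolution which contains $U$ and is an isomorphism over $X\setminus O$.
\end{proof}

Let $P$ be the origin of $S$ or a point infinitely near to it. Suppose that $P$ has local coordinates $e_1,e_2$ in which $w$ is a unit times a power of $e_1$. For $\nu\in\Z_{\geq0}^2\times\Z$, let $v_\nu$ be the monomial valuation with weights $\nu$ on $(e_1,e_2,\xi)$. Call $\nu$ \emph{positive} if $v_\nu$ is positive on $x,y,z,u$, that is, if $v_\nu$ has center $O$. The next lemma adapts a toric argument from \cite{bgs} and \cite[Lemma 3.15]{ik}.

\begin{lem}\label{sum}
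Let $v$ be an essential valuation whose restriction to the function field of $S$ is centered at $P$. Suppose that $v(e_1,e_2,\xi)=\nu+\nu'$, where $\nu$ is positive and $\nu'$ is positive, zero, or $(0,1,0)$. Then $\nu'=0$ and $v=v_\nu$.
\end{lem}
\begin{proof}
Let $\sigma$ be the cone spanned by $\nu$ and $\nu'$. Each of $x^r=\xi^rw^a$, $y^r=f^r/x^r$, $w$ and $u$ is a Laurent monomial in $e_1,e_2,\xi$ times a function regular at $P$. So its value under $v_\lambda$ is concave in $\lambda$. This value is non-negative at $(0,1,0)$. Hence every nonzero lattice point of $\sigma$ is positive or is a multiple of $(0,1,0)$.

In the minimal regular subdivision of $\sigma$, take the cone which has $\nu+\nu'$ in its relative interior. Let $U$ be its toric chart in the variables $e_1,e_2,\xi$, over a small affine neighborhood of $P$. The functions $x^r,y^r,w,u$ are regular on $U$. Since $\Oo_X$ is integral over $\Oo_S[x^r,y^r]$, we get a morphism $U\to X$. Divisors of positive rays are mapped to $O$. Every other prime divisor meets the locus where $e_1$ and $\xi$ are invertible, and this locus is an open subset of $X$. So Lemma \ref{chart} applies to $U$.

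The center of $v$ lies in the divisor of a ray with positive primitive generator $\lambda$. As $v$ is essential, the center equals this divisor. Therefore $v=v_\lambda$ and $\lambda=\nu+\nu'$. A ray generator of the minimal subdivision is not a sum of two nonzero lattice points of $\sigma$, so $\nu'=0$.
\end{proof}

\begin{pro}\label{mono}
Every essential valuation $v$ is some $v_{k,\alpha}$, after a linear change of $(z,u)$ if $r=1$.
\end{pro}
\begin{proof}
By the criterion of Section \ref{sMon}, exchanging $x$ and $y$ preserves the set of the $v_{k,\alpha}$. So we may assume $\alpha:=v(x)\leq\frac12v(f)$.

The residue field of $v$ has transcendence degree two, so that of its restriction to $S$ has transcendence degree at least one. By Zariski's theorem, this restriction is a multiple of the order along a curve, which is reached by blowing up its successive centers $P_0,\dots,P_n$. Let $P=P_j$ be the last of these points at which the reduced total transform of $(w=0)$ is smooth. Let $e_1$ be its equation at $P$ and let $e_2$ be a transversal coordinate. If $j=0$ we take $(e_1,e_2)=(w,u)$. All later centers are nodes of the total transform of $(e_1=0)$. So the restriction of $v$ is monomial in $e_1,e_2$, with weights $n_1\geq n_2\geq1$.

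Put $\nu=(n_1,n_2-1,v(\xi))$. By Lemma \ref{sum} with $\nu'=(0,1,0)$, the vector $\nu$ is not positive. Since $v_\nu$ agrees with $v$ on $x$ and $z$, this means that
\begin{equation}\label{alt}
v_\nu(u)=0\qquad\text{or}\qquad 2v_\nu(f)\leq2\alpha\leq v(f).
\end{equation}

\emph{Case $j>0$.} Now $(e_1=0)$ is the exceptional curve over $P_{j-1}$, so $v_\nu(u)>0$. Write $f=e_1^Mf'$ with $e_1\nmid f'$. Since $m_1$ is the multiplicity of $f$ in the variables $w,u$, we have $M\geq m_1$. The order of $f'(0,e_2)$ is at most the multiplicity of the strict transform of $f$ at $P_{j-1}$, hence at most $m_1$. Thus
\[ v(f)\leq n_1M+n_2m_1\leq2n_1M\leq2v_\nu(f), \]
and by \eqref{alt} all these numbers equal $2\alpha$. So $n_1=n_2$, $M=m_1$, $v(f')>0$ and $v_\nu(f')=0$. The last two conditions force $n_2=1$, and $n_1=n_2$ gives $j=n$.

If $j\geq2$, then $P_{j-1}$ lies both on an exceptional curve and on the strict transform of $f$, which gives $M>m_1$. Hence $j=n=1$ and $v(w)=1$. Then $m_1=\alpha\equiv\frac ar\pmod\Z$, so $r=1$. A linear change of $(z,u)$ puts $P_1$ on the strict transform of $(z=0)$, and we are in the next case.

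\emph{Case $j=0$.} If $n_2=1$, then $v(w,u,\xi)$ is positive, and Lemma \ref{sum} with $\nu'=0$ gives $v=v_{n_1,\alpha}$. Suppose $n_2\geq2$. Every monomial $w^iu^l$ of $f$ satisfies
\[ 2\bigl(n_1i+(n_2-1)l\bigr)\geq n_1i+n_2l, \]
with equality only if $i=0$ and $n_2=2$. By \eqref{alt} it follows that $n_2=2$, that $v(f)=2\alpha$, and that $u^\alpha$ is a monomial of $f$. As $n_1-1\geq n_1/2$, we get $m_1\leq\alpha\leq m_{n_1-1}$. Let $\alpha_1$ be the least positive number in $\frac ar+\Z$. Then $\alpha_1<m_1$, so $(1,\alpha_1)$ and $(n_1-1,\alpha-\alpha_1)$ are admissible. Their weights on $(w,u,\xi)$ add up to those of $v$, which contradicts Lemma \ref{sum}.
\end{proof}

\subsection{The splitting criterion}
Fix an admissible pair $(k,\alpha)$ with $k>r$. Put $v=v_E=v_{k,\alpha}$ and $\beta=m_k-\alpha$. For $g\in\Cc\{w,u\}$, write
\[ g'(z',u)=g(u^{k-r}z'^{\,r},u)/u^{m_{k-r}(g)}. \]
The multiplicity of $g'$ at $z'=u=0$ is $d_k(g)$. The trivial factorizations of $f$ show that
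\begin{equation}\label{triv}
(k,\alpha)\text{ splits if }\min(\alpha,\beta)<m_{k-r},
\end{equation}
and the converse holds when $f$ is irreducible.

\begin{lem}\label{split}
If $(k,\alpha)$ splits, then $v$ is not essential. This is always the case when $k>2r$.
\end{lem}
\begin{proof}
Let $f=gh$ with $\alpha'=\alpha-d_k(g)>0$ and $\beta'=\beta-d_k(h)>0$. Then $\alpha'+\beta'=m_{k-r}$. Let $U$ be the quotient of $\Spec\Oo_S[z',s^{\pm1}]/(w-u^{k-r}z'^{\,r})$ by $\mu_r$, acting on $(z',s)$ with weights $(1,a)$. The action is free, so $U$ is regular. The substitution
\[ x=s\,u^{\alpha'}g',\qquad y=s^{-1}u^{\beta'}h',\qquad z=u^{k/r-1}z' \]
takes invariant monomials to functions on $U$. It defines a birational morphism $U\to X$ which maps $(u=0)$ to $O$. On $(u\neq0)$ the fibers are finite, because $g$ and $h$ have no common zero there. Finally $v(s,z',u)=(0,1,1)$, so the center of $v$ lies in the curve $(z'=u=0)$, and Lemma \ref{chart} applies.

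If $k>2r$, then $\alpha+\beta=m_k\leq\frac k{k-r}m_{k-r}<2m_{k-r}$, and we use \eqref{triv}.
\end{proof}

For the converse we need two known facts. The germ $X$ is $\Q$-factorial if and only if $f$ is irreducible in $\Cc\{w,u\}$ \cite[2.2.7]{k}. In that case the exceptional set of any resolution has pure codimension one \cite[Section 2]{jk}. The opening discrepancy argument below is de Fernex's \cite{dF}, and is also used in \cite{jk,chen}.

\begin{lem}\label{nonsplit}
If $r<k\leq2r$ and $v$ is not essential, then $(k,\alpha)$ splits.
\end{lem}
\begin{proof}
Let $\pi\colon Y\to X$ be a resolution on which the center $\Gamma$ of $v$ is strictly contained in a component of $\pi^{-1}(O)$. The exceptional divisors $F_i$ of $\pi$ have positive discrepancies, and
\begin{equation}\label{adj}
2\geq\tfrac kr=a(Y,E)+\sum_ia(X,F_i)\,v(F_i).
\end{equation}
The integer $a(Y,E)$ is at least $\operatorname{codim}\Gamma-1$, with equality only if $v=\mult_\Gamma$. Note also that $r$ divides the order of $w$ along any prime divisor not mapped to $O$, because the $\mu_r$-cover is \'etale over $X\setminus O$.

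Suppose that $\Gamma$ is a point. By \eqref{adj}, $k=2r$, $v=\mult_\Gamma$, and no $F_i$ contains $\Gamma$. So $X$ is not $\Q$-factorial, and $w$ is an $r$-th power near $\Gamma$. Then $q=w/u^{2r}$ is an $r$-th power in $\Cc(E)=\Cc(p,q)$, which gives $r=1$. By \eqref{triv} and $m_2\leq2m_1$, we may assume $\alpha=\beta=m_1$. Any factorization $f=gh$ into non-units has $d_2(g)\leq m_1(g)<m_1$, and likewise for $h$. So the pair splits.

Suppose now that $\Gamma$ is a curve. It lies in a divisor $F$ with $\pi(F)=O$. By \eqref{adj}, $v=\mult_\Gamma$ and $a(X,F)\leq\frac kr-1\leq1$. By Proposition \ref{disc}, $v_F=v_{k',\alpha'}$ for an admissible pair with $k'\leq k-r$.

We work analytically near a general point of $\Gamma$. Since $v(u)=1$, the divisor of $u$ there is $F$. Hence $w/u^{k'}=z'^{\,r}$ for a holomorphic function $z'$. From $r\,v(z')=k-k'\in[r,2r)$ we get $k'=k-r$ and $v(z')=1$. Put
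\[ x'=\xi z'^{\,a}u^{k'a/r-\alpha'},\qquad y'=f'(z',u)/x'. \]
These functions are holomorphic, because their $r$-th powers are $x^r/u^{r\alpha'}$ and $y^r/u^{r(m_{k'}-\alpha')}$.

The initial forms of $z'$ and $u$ along $\Gamma$ are not proportional. Otherwise the initial form of $f'$, and so that of its factor $x'$, would be a function on $\Gamma$ times a power of $u$. Then $p|_E$ and $q|_E$ would both be functions on $\Gamma$, although they are algebraically independent. So $z',u$ are part of a coordinate system and $\Gamma=(z'=u=0)$. Since $x'$ divides $f'(z',u)$, we can write
\[ x'=s\,G(z',u), \]
with $s$ a unit and $G$ a factor of $f'$ in $\Cc\{z',u\}$. The unit $s$ is not constant on $\Gamma$, or else $p|_E$ and $q|_E$ would both be functions of $z'/u$. After moving the point along $\Gamma$, we may use $(z',u,s)$ as coordinates. Then $\pi$ is given by
\[ w=u^{k'}z'^{\,r},\qquad \xi=s\,G(z',u)\,z'^{\,-a}u^{\alpha'-k'a/r}. \]
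On $(uz'G\neq0)$ this is a local isomorphism. As $\pi$ is bimeromorphic, it is injective there.

We claim that the curve $(G=0)$ is $\mu_r$-invariant. Let $1\neq\zeta\in\mu_r$, and suppose that $Q=G(\zeta z',u)/G(z',u)$ is not a unit. Its numerator and denominator have the same multiplicity, so $Q$ is indeterminate at the origin. Choose a general $c$ close to $\zeta^a$. Then $Q=c$ at points arbitrarily close to the origin with $uz'G\neq0$. At such points, $(z',u,s)$ and $(\zeta z',u,\zeta^as/c)$ are distinct and have the same image. This contradiction proves the claim.

The curve $(f'=0)$ is reduced, and each $\mu_r$-orbit of its branches comes from one branch of $(f=0)\subset S$. So $G$ is a unit times $g'$ for some factorization $f=gh$. Taking values of $x'$ and $y'$, we find
\[ \alpha-d_k(g)=\alpha'>0,\qquad \beta-d_k(h)=m_{k'}-\alpha'>0. \qedhere \]
\end{proof}

\section{Proofs of the main theorems}\label{sThm}
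\begin{proof}[Proof of Theorem \ref{nthm}]
Proposition \ref{disc} identifies the sets (2) and (3). The generic arc of $C_{k,\alpha}$ has valuation $v_{k,\alpha}$, so Proposition \ref{nash} identifies (1) and (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ethm}]
By Proposition \ref{mono} only the $v_{k,\alpha}$ have to be considered. By Theorem \ref{nthm} and Proposition \ref{disc}, the non-Nash ones are those with $k>r$. Lemmas \ref{split} and \ref{nonsplit} decide which of these are essential.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
An essential valuation has $k\leq2r$, and its discrepancy is $\frac kr$.

If $X$ is $\Q$-factorial, then $f$ is irreducible. So $(k,\alpha)$ fails to split exactly when $m_{k-r}\leq\alpha\leq m_k-m_{k-r}$. The endpoints are integers, and for $r<k\leq2r$ the number $\alpha$ is an integer exactly when $k=2r$. This gives (1).

Let $r=1$. Since $m_2\leq2m_1$, a pair $(2,\alpha)$ which does not split has $m_2=2m_1$ and $\alpha=m_1$, by \eqref{triv}. This pair splits if and only if $f$ is reducible, because $d_2(g)\leq m_1(g)<m_1$ for every proper factor $g$. The valuation $v_{2,m_1}$ depends on the coordinates $(z,u)$ only through the tangent line of $(z=0)$. When $m_2=2m_1$, that line is the support of the tangent cone of $f$, so the valuation is unique. This gives (2) and (3).
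\end{proof}

We finish by applying the theorems to the two examples in \cite[Section 6]{chen}.

\begin{eg}
Let $r>1$, $a=1$ and $f=z^r+u^{2r}$. Then $f$ is irreducible in $\Cc\{z^r,u\}$, and $m_k=k$ for $k\leq2r$. There are $\binom r2+r-1$ Nash valuations. There are $2r-k$ further essential valuations for each $r<k<2r$, and one for $k=2r$, with weights $(r,r,2,1)$. The total is $r^2$. The last valuation is covered by \cite[Theorem 1.4]{chen}, although it is left out of the count in \cite[Example 6.1]{chen}.
\end{eg}

\begin{eg}
Let $r=2$ and $f=(z^6+u^{11})(z^2+u)$, so that $(m_1,m_2,m_3,m_4)=(4,7,10,12)$. All pairs with $k=4$ split by \eqref{triv}. The two factors of $f$ have $d_3=6$ and $d_3=0$, so $(3,\alpha)$ fails to split exactly when $4\leq\alpha\leq6$. Hence $X$ has exactly two non-Nash essential valuations. Their weights are $\frac12(9,11,3,2)$, which is the one found by Chen, and $\frac12(11,9,3,2)$.
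\end{eg}

\end{document}
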